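\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lock}{\mathsf{Lock}}
\newcommand{\Verify}{\mathsf{Verify}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Differential Privacy and Sublinear Time Can Be\\ Maximally Incompatible}
\author{Claude}
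\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Fichtenberger, Grigorescu and Mukherjee gave a problem on databases of size $m$ that can be solved with $O(m^{2/3}\log m)$ queries, but needs $\Omega(m/\log m)$ queries under differential privacy. We show that the gap can be as large as possible. There is a function, defined on all databases, that can be approximated with $O(1)$ queries and has a linear-time pure differentially private algorithm, yet every accurate approximately private algorithm must read $99\%$ of the input. More generally, for every sufficiently large number $n$ of records and every record length above a constant multiple of $\log n$, we separate $O(\log n)$ from $0.99m$. For functions that ignore the order of the records, the non-private cost in such a separation can be $O(n\log n)$ and must be $\Omega(n)$. All results are unconditional.
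\end{abstract}

\section{Introduction}

An analyst who holds a large collection of personal records faces two constraints. Published answers should not expose any individual, and the collection may be too large to read. \emph{Differential privacy} (DP)~\cite{DMNS06} addresses the first constraint by limiting the effect of one record on the output distribution. \emph{Sublinear-time algorithms} address the second by inspecting a small part of the input. The two goals often go together. For example, a sufficiently accurate sublinear-time approximation of a real-valued function of low sensitivity can be made private at a modest cost~\cite{BGMZ23,Tetek22}.

Blocki, Fichtenberger, Grigorescu and Mukherjee~\cite{BFGM25} showed that for vector-valued functions the two goals can conflict. In this paper we determine how severe the conflict can be. Privacy can raise the cost of a problem from a constant number of queries to nearly the whole input.

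{\bfseries Existing Separation. }The problem of~\cite{BFGM25} asks for the one-way marginals (column averages) of a database in which each row has been encoded by secret sharing. On inputs of size $m$, it has a private algorithm with $O(m)$ queries and a non-private algorithm with $O(m^{2/3}\log m)$ queries. Every $(1/3,1/3)$-accurate, $(O(1),o(1/n))$-DP algorithm needs $\Omega(m/\log m)$ queries, where $n$ is the number of rows. We know of no stronger separation in this model.

{\bfseries Our Model. }We use the attribute query model of~\cite{BFGM25}. A database is a matrix $D\in\{0,1\}^{n\times d}$ of size $m=nd$, each row belongs to one individual, and a query returns one entry. The task is to approximate a function $f(D)\in[0,1]^k$ in the $\ell_\infty$ norm. We require $f$ to be \emph{total}, and all algorithms must be accurate on every database. This requirement is important: under a promise, one could just assume that the first row contains the answer.

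{\bfseries The construction of~\cite{BFGM25} does not give a larger gap. }Releasing $d$ marginals privately takes about $\sqrt d$ rows~\cite{BUV18}, so the hard instances have $m\approx d^{3/2}$. Writing down the answer then already takes time $d\approx m^{2/3}$. Adding rows does not help, because a private algorithm can subsample them. We therefore need a source of hardness that grows with the database while the output stays short.

{\bfseries Our Contribution. }We improve both sides of the separation, using an output of constant dimension. The result holds for every sufficiently large database whose rows have at least logarithmic length.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1/12]$ there is a constant $C$ with the following property. For all $n\ge C$ and $d\ge C\log n$, there is a function $f\colon\{0,1\}^{n\times d}\to[0,1]^k$, with $k\le C$ and $\ell_\infty$-sensitivity at most $\alpha$, such that
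\begin{enumerate}
\item $f$ has an $(\alpha,0)$-DP, $(\alpha,\alpha)$-accurate algorithm with query and time complexity $O(m)$, where the hidden constant does not depend on $\alpha$.
\item $f$ has a non-private $(\alpha,\alpha)$-accurate algorithm with query and time complexity at most $C\log n$.
\item Every $(1/\alpha,1/C)$-DP, $(1/3,1/3)$-accurate algorithm for $f$ has query complexity greater than $(1-\alpha)m$.
\end{enumerate}
\end{theorem}

The function is given in Definition~\ref{def:problem}, and the three items are Theorems~\ref{thm:dp}, \ref{thm:sub} and~\ref{thm:lb}. In the regime $n=\sqrt d$ of~\cite{BFGM25}, the separation is $O(\log m)$ against $(1-\alpha)m$. For fixed $n$ and growing $d$, it is $O(1)$ against $(1-\alpha)m$, which is optimal on both sides. Letting $\alpha$ tend to zero slowly enough that $C\le\min\{n,\,d/\log n,\,h(n)\}$ gives one family that is hard for all the privacy parameters considered in~\cite{BFGM25}.

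\begin{corollary}
Suppose $d(n)/\log n\to\infty$ and $h(n)\to\infty$. There is a family of total functions that can be approximated with $(o(1),o(1))$-accuracy in time $O(m)$ under $(o(1),0)$-DP, and in time $h(n)\log n$ without privacy, for which every $(1/3,1/3)$-accurate, $(O(1),o(1/n))$-DP algorithm needs $(1-o(1))m$ queries.
\end{corollary}

Section~\ref{sec:limits} studies the dependence on $n$. Call $f$ \emph{symmetric} if it is invariant under permutations of the rows. Theorem~\ref{thm:main} holds for a symmetric function with $O(n\log n)$ in Item~2, and $\Omega(n)$ is necessary for symmetric functions. For general functions, some dependence on $n$ is also unavoidable: when $d\le 2^{\sqrt{\log n}}$, Items~1 and~3 force the non-private query complexity to be $\Omega(\sqrt{\log n})$. We do not close the gap between $\sqrt{\log n}$ and $\log n$. We also note that our function, unlike that of~\cite{BFGM25}, is not an average of functions of single rows, and that we have not optimized $C$.

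\subsection{Technical Overview}

{\bfseries Verified Hints. }A constant number $r$ of rows hold \emph{hints} $y_i\in\{0,\dots,K\}^k$. The other rows jointly store a hidden vector $\ell$, written in unary with each bit inside a \emph{lock}. A lock is a string that is expensive to decode, but whose content can be checked quickly with a key. In each coordinate $j$, hint row $i$ holds the keys to all locks but one. These keys prove that $\ell_j\in\{y_{ij}-1,y_{ij}\}$ without revealing which case holds. Our function is the average of the hints, each weighted by how well its keys pass the check. It is defined on all databases and is easy to estimate. A private algorithm with linear time decodes the locks instead of using the hints. The decoded vector is close to every hint of positive weight and can be made insensitive to any one row.

{\bfseries Hints cannot be used privately. }If all hints equal $h$ in coordinate $j$, an algorithm that cannot break locks does not know whether $\ell_j$ is $h-1$ or $h$. As $h$ runs from $0$ to $K$, its answer must move from $0$ to $1$, and most of this movement must be caused by changes in the hints. A fingerprinting argument turns this dependence into a privacy violation once $k\gg (Kr)^2$. The argument is applied to an instance of constant size, so it loses no logarithmic factor.

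{\bfseries Locks with Linear Security. }For a suitable sparse matrix $G$ and vector $w$, the string $Gu+bw$ with random $u$ hides the bit $b$ from linearly many queries. Given $u$, it can be checked with $O(1)$ queries. However, $u$ is as long as the lock and does not fit in a row. We shorten the key by applying the construction twice and storing the inner keys, masked, in the lock itself (Section~\ref{sec:locks}).

{\bfseries All-or-Nothing Encoding. }The locks give a lower bound of $\Omega(m)$. To reach $(1-\alpha)m$, we encode them so that each bit can still be read with $O(1)$ queries, while reading all but a small fraction of the encoding is no more useful than reading a tiny fraction of the locks (Section~\ref{sec:aon}).

\section{Related Work}

Bun, Ullman and Vadhan~\cite{BUV18} brought fingerprinting codes to DP lower bounds, and~\cite{BFGM25} adapted them to query complexity. Our Lemma~\ref{lem:fp} uses the arcsine prior and score of Tardos~\cite{Tardos08} and the derivative identity familiar from~\cite{DSSUV15}. Separations for \emph{space} were given by Dinur, Stemmer, Woodruff and Zhou~\cite{DSWZ23} under cryptographic assumptions, and by Epasto, Lyu and Manurangsi~\cite{ELM26} unconditionally for a streaming promise problem. Linder, Raskhodnikova, Smith and Steinke~\cite{LRSS25} bound the number of evaluations of a black-box function that a private algorithm needs. There the database is available for free, whereas here the function is known and access to the database is charged.

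Locks were introduced by Kilian, Petrank and Tardos~\cite{KPT97} for zero-knowledge PCPs. Ours combine good quantum LDPC codes~\cite{PK22,DHLV23,LZ23} with resilient functions~\cite{CGHFRS85} and the sample-then-extract method~\cite{Vadhan04}. Hopkins and Lin~\cite{HL22} used such codes in a related way to obtain hard XOR instances. Our final encoding combines expander-based amplification~\cite{AEL95} with the almost-perfect resilient functions of Dodis, Sahai and Smith~\cite{DSS01}. Our private algorithms use the idea of distance to instability~\cite{DL09,LRSS25}, sample-and-aggregate~\cite{NRS07}, and the exponential mechanism over a net~\cite{MT07,BLR13}.

\section{Preliminaries}

Databases are \emph{neighbors} if they differ in one row. The \emph{$\ell_p$-sensitivity} of a function is the largest $\ell_p$ distance between its values on neighbors. Query complexity is measured in the worst case. Time is measured on a word RAM with $\Theta(\log m)$-bit words and unit-cost sampling of uniform and Laplace variables. Our algorithms use read-only tables that describe fixed codes and graphs. These tables depend only on $(\alpha,n,d)$, and play no role in query complexity.

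\begin{definition}[Differential Privacy~\cite{DMNS06}]
An algorithm $\cA$ is $(\eps,\delta)$-DP if $\Pr[\cA(D)\in O]\le e^\eps\Pr[\cA(D')\in O]+\delta$ for all neighbors $D,D'$ and all events $O$.
\end{definition}

\begin{definition}[Accuracy]
An algorithm $\cA$ is $(\alpha,\beta)$-accurate for $f$ if $\Pr[\|\cA(D)-f(D)\|_\infty>\alpha]\le\beta$ for every $D$.
\end{definition}

We use two standard $(\eps,0)$-DP mechanisms. For a function of $\ell_1$-sensitivity $s$, the Laplace mechanism~\cite{DMNS06} adds independent noise to each coordinate, whose magnitude exceeds $t$ with probability $e^{-\eps t/s}$. For a finite set $Z$ of candidates whose losses have sensitivity $s$, the exponential mechanism~\cite{MT07} returns, with probability at least $1-\beta$, a candidate whose loss is within $(2s/\eps)\ln(|Z|/\beta)$ of the minimum.

\begin{theorem}[Expanders~\cite{HLW06,Healy08}]\label{thm:exp}
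For every $a$ there is an explicit $8$-regular multigraph on $\Z_a^2$ whose nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$. If $s_1,\dots,s_t$ is a random walk on it with uniform start and $\chi_1,\dots,\chi_t\colon\Z_a^2\to[0,1]$, then $\sum_j\chi_j(s_j)$ exceeds its mean by $t/8$ with probability at most $2e^{-\Omega(t)}$.
\end{theorem}

\begin{theorem}[Good Quantum LDPC Codes~\cite{LZ23}]\label{thm:qldpc}
There are a constant $\gamma_0>0$ and an infinite sequence of lengths $N$, with bounded ratio between consecutive terms, for which there are explicit matrices $H_X,H_Z$ over $\F$ with $N$ columns, $O(1)$ ones in each row and column, and the following properties.
\begin{enumerate}
\item $\im H_Z^{\top}$ is a proper subspace of $\ker H_X$.
\item Every vector in $\ker H_Z\setminus\im H_X^{\top}$ has weight greater than $\gamma_0N$.
\item A deterministic $O(N)$-time decoder, given $H_Xe$ for any $e$ of weight at most $\gamma_0N$, returns a vector in $e+\im H_Z^{\top}$.
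\end{enumerate}
\end{theorem}

To explain the claim about lengths, the codes of~\cite{LZ23} are built from non-bipartite Ramanujan Cayley graphs of a large constant degree, and their length is proportional to the order of the group. One may use the graphs of~\cite{LPS88} on $\mathrm{PSL}_2(q)$, for a fixed large prime $p\equiv1\pmod 4$ and all large primes $q\equiv1\pmod{4p}$. We need only the following classical consequence.

\begin{lemma}\label{lem:code}
There is $\gamma\in(0,1)$ such that for every sufficiently large $N$ there are a matrix $G_N\in\F^{N\times N}$ with $O(1)$ ones in each row and column, a vector $w_N\in\F^N$, and an $O(N)$-time map $\dec_N\colon\F^N\to\F$ with the following properties.
\begin{enumerate}
\item[(a)] If $Y\subseteq[N]$, $|Y|\le\gamma N$ and $u$ is uniform, then the distribution of $(G_Nu+bw_N)|_Y$ does not depend on $b\in\F$.
\item[(b)] $\dec_N(G_Nu+bw_N+e)=b$ for all $u,b$ and all $e$ of weight at most $\gamma N$.
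\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the lengths in Theorem~\ref{thm:qldpc}. For other lengths, pad with zero coordinates that $\dec_N$ ignores, losing a constant factor in $\gamma$. Let $G=G_N$ consist of a maximal independent set of columns of $H_Z^\top$, followed by zero columns. Choose $w=w_N\in\ker H_X\setminus\im G$, and choose $w'$ with $G^\top w'=0$ and $\langle w',w\rangle=1$.

Part (a) holds if $w|_Y\in(\im G)|_Y$. Otherwise some $z$ supported on $Y$ has $G^\top z=0$ and $\langle z,w\rangle=1$. The first equation gives $z\in\ker H_Z$. The second gives $z\notin\im H_X^\top$, since $H_Xw=0$. Hence $|Y|>\gamma_0N$.

For (b), on input $F$ run the decoder on $H_XF$ to obtain $\hat e$, and output $\langle w',F+\hat e\rangle$. Output $0$ if the decoder fails or exceeds its time bound. For $F=Gu+bw+e$ we have $H_XF=H_Xe$, so $F+\hat e\in bw+\im G$ and the output is $b$.
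\end{proof}

\section{Locks with Short Keys and Linear Security}\label{sec:locks}

In this section we construct a lock of length $\Theta(NS)$ whose key has length $O(N\log S)$, for all sufficiently large $N$ and $S$. All hidden constants in this section are absolute. We first show how a short seed selects a long mask from a partly exposed random pad.

\begin{lemma}\label{lem:mask}
There are a length $P\in[10S,40S]$ and linear maps $\Ext_\sigma\colon\F^P\to\F^S$, indexed by the binary strings $\sigma$ of some length $O(\log S)$, with the following properties.
\begin{enumerate}
\item Each output bit is a parity of $O(\log S)$ input bits, whose positions can be found in time $O(\log S)$. Each input bit enters $O(\log S)$ of these parities. The whole output can be computed in time $O(S)$.
\item Call $\sigma$ \emph{good} for $Y\subseteq[P]$ if the pair $(W|_Y,\Ext_\sigma(W))$ is uniform when $W$ is uniform. If $|Y|\le P/8$, a uniform $\sigma$ is good for $Y$ with probability at least $1-1/S$.
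\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0=\lceil c_0\log S\rceil$ for a large constant $c_0$, and let $t=10t_0$. By the Gilbert--Varshamov bound, there is $\Gamma\in\F^{t_0\times t}$ in which every nontrivial combination of rows has weight greater than $t/4$. Let $a$ be the least power of two with $a^2t_0\ge S$. Index the input by $\Z_a^2\times[t]$, so that $P=a^2t\in[10S,40S]$.

The seed describes a walk $s_1,\dots,s_t$ on the graph of Theorem~\ref{thm:exp}. It partitions the input positions into the blocks $\{(v+s_j,j):j\in[t]\}$, for $v\in\Z_a^2$. The map $\Ext_\sigma$ applies $\Gamma$ to each block and keeps the first $S$ resulting bits. Each column of $\Gamma$ fits in $O(1)$ words, so Item~1 follows.

Deleting at most $t/4$ columns leaves $\Gamma$ with full row rank. Thus $\sigma$ is good if every block contains at most $t/4$ elements of $Y$. For a fixed $v$, the expected number of such elements is $|Y|/a^2\le t/8$. By Theorem~\ref{thm:exp}, this number exceeds $t/4$ with probability at most $S^{-2}$. A union bound over the $a^2\le S$ blocks gives Item~2.
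\end{proof}

Algorithms~\ref{alg:lock} and~\ref{alg:verify} describe how to create and check a lock. The verifier is defined on arbitrary strings $\Lambda,\kappa$ of the right lengths. So is the decoder
\[
\Dec(\Lambda)=\dec_N\big(\dec_S(F_1),\dots,\dec_S(F_N)\big),
\]
which uses no key. The length of a lock is $M=N(2S+P)\in[12NS,42NS]$.

\begin{algorithm}[!htb]
\caption{$\Lock$}\label{alg:lock}
\begin{algorithmic}[1]
\Require A bit $b$.
\State Sample $u\in\F^N$ uniformly and set $x=G_Nu+bw_N$.
\For{$i\in[N]$}
\State Sample $u^{(i)}\in\F^S$, $W_i\in\F^P$ and a seed $\sigma_i$, uniformly and independently.
\State Set $F_i=G_Su^{(i)}+x_iw_S$ and $U_i=u^{(i)}+\Ext_{\sigma_i}(W_i)$. Call $(F_i,U_i,W_i)$ \emph{box} $i$.
\EndFor
\State Output the lock $\Lambda=(F_i,U_i,W_i)_{i\in[N]}$ and the key $\kappa=(u,\sigma_1,\dots,\sigma_N)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!htb]
\caption{$\Verify$}\label{alg:verify}
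\begin{algorithmic}[1]
\Require Query access to $\Lambda$ and $\kappa$, and a claimed bit $b$.
\State Sample $i\in[N]$ and $j\in[S]$ uniformly, and compute $x_i=(G_Nu+bw_N)_i$.
\State Accept if $F_i$ and $G_S(U_i+\Ext_{\sigma_i}(W_i))+x_iw_S$ agree in coordinate $j$. Otherwise reject.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lock}
Let $\rho=\gamma^2/2$.
\begin{enumerate}
\item \emph{(Completeness)} If $(\Lambda,\kappa)$ is output by $\Lock(b)$, then $\Verify(\Lambda,\kappa,b)$ always accepts.
\item \emph{(Efficiency)} $\Verify$ has query and time complexity $O(\log S)$. Its exact rejection probability and $\Dec(\Lambda)$ can be computed in time $O(NS)$.
\item \emph{(Smoothness)} For all $\Lambda,\kappa,b$, changing one bit of $\Lambda$ changes the rejection probability by $O(\log S/(NS))$.
\item \emph{(Binding)} If $\Verify(\Lambda,\kappa,b)$ rejects with probability at most $\rho$, then $\Dec(\Lambda')=b$ for every $\Lambda'$ within Hamming distance $\rho NS$ of $\Lambda$.
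\end{enumerate}
\end{lemma}

\begin{proof}
Completeness is immediate. Efficiency follows from the sparsity of $G_N$ and $G_S$ and from Lemma~\ref{lem:mask}. For the same reasons, once $\kappa$ is fixed, each bit of $\Lambda$ enters $O(\log S)$ of the $NS$ equally likely checks. This gives smoothness.

For binding, compute $x=G_Nu+bw_N$ and $u^{(i)}=U_i+\Ext_{\sigma_i}(W_i)$ from $\Lambda$ and $\kappa$. The strings $F_i$ differ from the strings $G_Su^{(i)}+x_iw_S$ in at most $\rho NS$ positions in total. For the corresponding strings $F_i'$ of $\Lambda'$, the total is at most $2\rho NS=\gamma^2NS$. Hence at most $\gamma N$ of the $F_i'$ have more than $\gamma S$ errors. By Lemma~\ref{lem:code}(b), all the others decode to $x_i$, and so the outer decoder returns $b$.
\end{proof}

\begin{lemma}[Hiding]\label{lem:hiding}
Let $\cB$ be an adaptive randomized algorithm with query access to a lock but not to its key. Suppose that it makes at most $Q$ queries in expectation on a lock from $\Lock(0)$. Then its output distributions on $\Lock(0)$ and $\Lock(1)$ have total variation distance at most
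\[
\frac{Q}{\gamma^2NS}+\frac1{\gamma S}.
\]
\end{lemma}

\begin{proof}
The bound is affine in $Q$, so we may fix the coins of $\cB$ and view it as a decision tree. For a set $Y$ of positions in a box, call $(Y,\sigma)$ \emph{safe} if $|Y|\le\gamma S$ and $\sigma$ is good for the part of $Y$ that lies in the pad. An \emph{ideal box} is $(G_Su',U',W')$ with $u',U',W'$ independent and uniform.

Suppose $(Y,\sigma)$ is safe, and condition on $\sigma_i=\sigma$ and on either value of $x_i$. Then $U_i$ is uniform and independent of $u^{(i)}$ and of the pad bits in $Y$. Together with Lemma~\ref{lem:code}(a), this shows that box $i$ and an ideal box have the same distribution on $Y$.

Let $Y_i$ be the set of positions that $\cB$ reads in box $i$. Call the box \emph{exposed} if $(Y_i,\sigma_i)$ is not safe. Fix all seeds and a leaf of the tree, which together determine the exposed boxes. Given $x$ and the seeds, the boxes are independent. The probability of reaching the leaf is therefore a product over boxes, in which only the factors of exposed boxes depend on $x$. If at most $\gamma N$ boxes are exposed, Lemma~\ref{lem:code}(a) shows that the average of this product over $x$ does not depend on $b$. Thus the total variation distance is at most the probability, for $b=0$, that more than $\gamma N$ boxes are exposed.

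The expected number of $i$ with $|Y_i|>\gamma S$ is at most $Q/(\gamma S)$. To count the other exposed boxes, fix $i$ and condition on $x$ and on all other boxes. Halt $\cB$ just before it would read more than $\gamma S$ positions of box $i$. This gives a decision tree on box $i$ in which each leaf $\nu$ reads a set $Y(\nu)$ of size at most $\gamma S\le P/8$. The probability that it ends with a safe pair is
\[
\sum_\nu\Pr[\text{an ideal box leads to }\nu]\cdot\Pr_\sigma[(Y(\nu),\sigma)\text{ is safe}]\ \ge\ 1-\frac1S,
\]
by Lemma~\ref{lem:mask}. Hence the expected number of exposed boxes is at most $Q/(\gamma S)+N/S$. Markov's inequality completes the proof.
\end{proof}

\section{Lower Bound}

Section~\ref{sec:warm} gives the privacy attack, with the security of the locks taken as a hypothesis. Section~\ref{sec:aon} defines our problem, gives the two algorithms, and verifies the hypothesis for every algorithm with at most $(1-\alpha)m$ queries.

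\subsection{Warm Up: Using Unbreakable Locks}\label{sec:warm}

For each $\ell\in\{0,\dots,K-1\}^k$, let $\cM_\ell\colon\{0,1\}^{r\times k}\to\{0,1\}^k$ be a randomized algorithm. Consider the following sampling process, which is independent across $j\in[k]$.
\begin{enumerate}
\item Choose $\ell_j\in\{0,\dots,K-1\}$ uniformly.
\item Choose $p_j\in(0,1)$ with density $1/(\pi\sqrt{p(1-p)})$.
\item Choose $X_{1j},\dots,X_{rj}$ independently from $\mathrm{Bernoulli}(p_j)$.
\end{enumerate}
Let $a=\cM_\ell(X)$. For $p\in[0,1]$, let $\mu_j(h,p)$ be the expectation of $a_j$ when $(\ell_j,p_j)$ is set to $(h,p)$ and everything else is sampled as above.

In the application, row $i$ holds the hint $\ell+X_i$. The settings $(h-1,1)$ and $(h,0)$ both make every hint equal to $h$ in coordinate $j$. The second hypothesis below says that the algorithm cannot tell them apart.

\begin{lemma}\label{lem:fp}
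Suppose that every $\cM_\ell$ is $(\eps,\delta)$-DP, and that for every $j\in[k]$,
\begin{enumerate}
\item $\mu_j(K-1,1)-\mu_j(0,0)\ge1/3$, and
\item $|\mu_j(h-1,1)-\mu_j(h,0)|\le1/(6K)$ for $1\le h\le K-1$.
\end{enumerate}
Then $r\,(e^\eps/\sqrt k+\delta)\ge1/(6\pi K)$.
\end{lemma}

\begin{proof}
Telescoping the hypotheses gives $\sum_{h=0}^{K-1}(\mu_j(h,1)-\mu_j(h,0))\ge1/6$. Define
\[
s_{ij}=\frac{X_{ij}-p_j}{\sqrt{p_j(1-p_j)}},\qquad Z_i=\sum_{j=1}^k a_js_{ij}.
\]
The function $\mu_j(h,\cdot)$ is a polynomial. Differentiating the Bernoulli probabilities gives
\[
\E\Big[a_j\sum_is_{ij}\ \Big|\ \ell_j=h,\ p_j=p\Big]=\sqrt{p(1-p)}\;\frac{\partial\mu_j}{\partial p}(h,p).
\]
Averaging over $p$ and $h$ and summing over $j$, we obtain
\begin{equation}\label{eq:corr}
\sum_{i=1}^r\E Z_i=\frac1{\pi K}\sum_{j=1}^k\sum_{h=0}^{K-1}\big(\mu_j(h,1)-\mu_j(h,0)\big)\ge\frac{k}{6\pi K}.
\end{equation}

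Now fix $i$. Obtain $X'$ by resampling row $i$ of $X$ with the same biases, and let $a'=\cM_\ell(X')$ and $Z_i'=\sum_ja_j's_{ij}$. Given $\ell$ and the biases, the variables $s_{i1},\dots,s_{ik}$ are independent of each other and of $a'$, with mean $0$ and variance $1$. Hence $\E|Z_i'|\le\sqrt k$.

Next condition on $\ell$, the biases, $X$ and $X'$. The map $a\mapsto\max\{0,\sum_ja_js_{ij}\}$ takes values in $[0,\sum_j|s_{ij}|]$. Integrating the DP inequality over its level sets and removing the conditioning gives
\[
\E Z_i\le e^\eps\,\E|Z_i'|+\delta\sum_j\E|s_{ij}|\le e^\eps\sqrt k+\delta k.
\]
Comparing with~\eqref{eq:corr} proves the lemma.
\end{proof}

\subsection{Using an All-or-Nothing Encoding}\label{sec:aon}

We now describe how the locks are stored. An encoding of $z\in\{0,1\}^T$ consists of $T$ \emph{cells} of $B$ bits each. It is specified by a map $E\colon\{0,1\}^B\to\{0,1\}^\Delta$ and a $\Delta$-regular bipartite multigraph between the positions of $z$ and the cells. The \emph{value} of a cell is its image under $E$, which assigns one bit, called a \emph{share}, to each incident edge. The decoding map $\Phi$ returns, for each position, the parity of its $\Delta$ shares. The randomized encoder $\Enc(z)$ chooses uniform shares with the required parities. It then fills each cell with an independent uniform preimage of its value, so that $\Phi(\Enc(z))=z$.

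\begin{lemma}\label{lem:aon}
For all $\eta,\theta\in(0,1)$ there are $\Delta$ and $B_0$ with the following property. For every $B\ge B_0$ and every perfect square $T$, one can choose $E$ and the graph so that any adaptive algorithm making at most $(1-\eta)TB$ queries to $\Enc(z)$ can be simulated, with exactly the same output distribution for every $z$, using at most $\theta T$ queries to $z$ in expectation.
\end{lemma}

\begin{proof}
Take the bipartite double cover of a power of the graph in Theorem~\ref{thm:exp}, where the power has eigenvalue bound at most $\sqrt{\eta\theta/8}$. Its degree $\Delta$ depends only on $\eta$ and $\theta$. By the expander mixing lemma, every set of at least $\eta T/4$ cells is adjacent to all but at most $\theta T/2$ positions.

Let $\xi=B^{-2}$. Choose $E$ so that, on every subcube with at least $\eta B/2$ free coordinates, each value has frequency between $(1-\xi)2^{-\Delta}$ and $(1+\xi)2^{-\Delta}$. By Hoeffding's inequality, a random $E$ fails with probability at most $3^B2^{\Delta+1}\exp(-2^{\eta B/2}\xi^24^{-\Delta})$, which is less than $1$ for large $B$.

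We first simulate bit queries by \emph{opening} cells, that is, by asking for their values. Assume that no query is repeated. Call a query \emph{early} if at least $\eta B/2$ bits of its cell remain unread after it, and \emph{late} otherwise. Given the value of the cell and the previous answers, each answer to an early query has probability at least $(1-\xi)/2$. Its distribution is therefore a mixture of a fair coin, with weight $1-\xi$, and a residual distribution, with weight $\xi$.

On an early query, the simulator answers with a fair coin with probability $1-\xi$. Otherwise it opens the cell and samples from the residual distribution. On a late query, it opens the cell and samples from the true conditional distribution. Every answer has the correct distribution given the cell values and the past.

A cell with a late query receives more than $(1-\eta/2)B$ queries. There are at most $\frac{1-\eta}{1-\eta/2}T\le(1-\eta/2)T$ such cells. Early queries open at most $\xi TB=T/B$ cells in expectation. By Markov's inequality, at least $\eta T/4$ cells remain unopened, except with probability $4/(\eta B)$.

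To simulate the opening of a new cell, generate its shares one at a time. Each is a fair coin unless it is the last share of its position, in which case we query that position of $z$. Positions adjacent to an unopened cell are never queried. The expected number of queries is thus at most $\theta T/2+4T/(\eta B)$, which is at most $\theta T$ for $B\ge8/(\eta\theta)$.
\end{proof}

{\bfseries Parameters. }Fix $\alpha\in(0,1/12]$. Let $K\ge4/\alpha$ be the least integer such that $K+1$ is a power of two, and set
\[
r=\Big\lceil\frac{16}{\alpha^2}\ln\frac2\alpha\Big\rceil,\qquad k=\big\lceil(40Kre^{1/\alpha})^2\big\rceil,\qquad\delta_0=\frac1{40Kr},\qquad L=k(K+1).
\]
Let $\Delta$ and $B_0$ be given by Lemma~\ref{lem:aon} for $\eta=\alpha/2$ and $\theta=\gamma^2/(1008KL)$. We choose a sufficiently small constant $c=c(\alpha)>0$, and then a sufficiently large constant $C$. For $n\ge C$ and $d\ge C\log n$, we use locks with
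\[
S=n\lceil\log n\rceil,\qquad N=\lfloor cd/\lceil\log n\rceil\rfloor.
\]
Let $T$ be the least perfect square with $T\ge LM$, and let $B=\lfloor(n-r)d/T\rfloor$. Then
\begin{equation}\label{eq:size}
cm/2\le NS\le cm,\qquad n\le NS\le T\le84LNS.
\end{equation}
A key has $O(cd)$ bits, so for small $c$, $L$ keys occupy at most $d/2$ bits. Also, for small $c$ we have $\max\{B_0,4/\alpha\}\le B\le2/c$. Since $r\le\alpha n/4$, it follows that
\begin{equation}\label{eq:fill}
TB\ge\frac{B}{B+1}(n-r)d\ge(1-\alpha/2)m.
\end{equation}
In the rest of this section, hidden constants may depend on $\alpha$ unless stated otherwise.

\begin{definition}[Verified Hints Problem $\cP_{VH}$]\label{def:problem}
Parse any $D\in\{0,1\}^{n\times d}$ as follows, ignoring unused bits.
\begin{itemize}
\item Rows $r+1,\dots,n$ are \emph{storage rows}. Apply $\Phi$ to the first $TB$ bits of their concatenation to obtain $z\in\{0,1\}^T$. Read the first $LM$ bits of $z$ as locks $\Lambda_{j,h}$, for $j\in[k]$ and $0\le h\le K$.
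\item Rows $1,\dots,r$ are \emph{hint rows}. Row $i$ holds $y_i\in\{0,\dots,K\}^k$ and a key $\kappa_{i,j,h}$ for each lock. It \emph{claims} the bit $1$ for $\Lambda_{j,h}$ if $h<y_{ij}$, and the bit $0$ if $h>y_{ij}$. It makes no claim if $h=y_{ij}$.
\end{itemize}
Let $e_i$ be the largest rejection probability of $\Verify$ over all claims of row $i$, using that row's keys. Let $\omega_i=\max\{0,1-e_i/\rho\}$. The problem $\cP_{VH}$ is to approximate
\[
f(D)=\frac1r\sum_{i=1}^r\omega_i\,\frac{y_i}K\ \in[0,1]^k.
\]
\end{definition}

\begin{lemma}\label{lem:sens}
Each storage row meets at most $4T/n$ cells, and they are consecutive. Both $f$ and $\phi=\frac1r\sum_i\omega_i$ have $\ell_\infty$-sensitivity at most $1/r\le\alpha$.
\end{lemma}

\begin{proof}
A row meets at most $d/B+2$ cells, and this is at most $4T/n$ by~\eqref{eq:size} and~\eqref{eq:fill}. Changing a storage row therefore changes at most $4\Delta T/n$ bits of $z$. By smoothness, each $e_i$ changes by $O(\log n/n)$, which is at most $\rho/r$ for large $C$. Thus each $\omega_i$ changes by at most $1/r$. Changing a hint row affects only its own term in each average.
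\end{proof}

We give the two algorithms before proving the lower bound.

\begin{theorem}\label{thm:dp}
$\cP_{VH}$ has an $(\alpha,0)$-DP, $(\alpha,\alpha)$-accurate algorithm with running time $O(m)$, where the hidden constant is absolute.
\end{theorem}

\begin{proof}
Set $R=\lceil64k\alpha^{-2}\ln(2k/\alpha)\rceil$ and $g=\lceil168LR\Delta/\rho\rceil$. Partition the cells into $g$ intervals whose sizes differ by at most one. For $n\ge8g$, these sizes lie in $[T/(2g),2T/g]$, and each row meets at most two intervals by Lemma~\ref{lem:sens}. For $J\subseteq[g]$, let $\Lambda_{j,h}^J$ be the lock obtained after setting the values of all cells in the intervals of $J$ to zero. If $|J|\le R$, it differs from $\Lambda_{j,h}$ in at most $2R\Delta T/g\le\rho NS$ positions.

Let $\tau_{j,h}$ be the least size of a set $J\subseteq[g]$ such that
\[
\Dec(\Lambda_{j,h}^{J'})=1\quad\text{for all }J'\supseteq J\text{ with }|J'|\le R.
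\]
Sets of size $R+1$ qualify vacuously, so $\tau_{j,h}\le R+1$. Define
\[
\psi_{j,h}=1-\frac{\tau_{j,h}}{R+1},\qquad v_j=\frac1K\sum_{h=0}^K\psi_{j,h}\in[0,2].
\]
If $J$ qualifies for $D$, then $J$ together with the intervals met by the changed row qualifies for a neighbor of $D$. Hence each $\tau_{j,h}$ has sensitivity at most $2$, and $v$ has $\ell_1$-sensitivity at most $4k/R$.

The algorithm applies the Laplace mechanism with $\eps=\alpha/2$ to each of $\phi$ and $v$, obtaining $\tilde\phi$ and $\tilde v$. It clips $\tilde\phi$ to $[0,1]$ and outputs $\tilde\phi\tilde v$. This is $(\alpha,0)$-DP by composition.

For accuracy, suppose $\omega_i>0$, so that $e_i<\rho$. If row $i$ claims $b$ for $\Lambda_{j,h}$, binding gives $\Dec(\Lambda_{j,h}^J)=b$ for all $|J|\le R$. Hence $\psi_{j,h}=b$. It follows that $v_j=(y_{ij}+\psi_{j,y_{ij}})/K$, which is within $1/K$ of $y_{ij}/K$. Therefore, on every database,
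\[
\|\phi v-f(D)\|_\infty\le\frac1r\sum_i\omega_i\,\|v-y_i/K\|_\infty\le\frac1K\le\frac\alpha4.
\]
All noise variables have magnitude at most $\alpha/8$, except with probability $e^{-\alpha^2r/16}+ke^{-\alpha^2R/(64k)}\le\alpha$. In that case $\|\tilde\phi\tilde v-\phi v\|_\infty\le3\alpha/8$, so the total error is less than $\alpha$.

One pass over the database, with a table for $E$, computes all cell values in time $O(m)$ with an absolute constant. It remains to compute at most $rL$ rejection probabilities and $2^gL$ decodings. This takes time $O(T)$, with a constant that depends on $\alpha$ but not on $c$. Since $T\le84Lcm$, this time is at most $m$ for small $c$.
\end{proof}

\begin{theorem}\label{thm:sub}
$\cP_{VH}$ has a non-private $(\alpha,\alpha)$-accurate algorithm with query and time complexity $O(\log n)$.
\end{theorem}

\begin{proof}
Read $y_1,\dots,y_r$. For each of the at most $rL$ claims, run $\Verify$ a constant number of times to estimate its rejection probability within $\alpha\rho$, with failure probability at most $\alpha/(rL)$. This determines every $\omega_i$, and hence $f(D)$, within $\alpha$. Each run reads $O(\log S)=O(\log n)$ bits of a key and of $z$. Each bit of $z$ costs at most $\Delta B=O(1)$ queries to $D$ and $O(1)$ time.
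\end{proof}

\begin{theorem}[Main Theorem]\label{thm:lb}
Every $(1/\alpha,\delta_0)$-DP, $(1/3,1/3)$-accurate algorithm for $\cP_{VH}$ has query complexity greater than $(1-\alpha)m$.
\end{theorem}

Suppose that $\cA$ is such an algorithm with at most $(1-\alpha)m$ queries. We use it to build algorithms $\cM_\ell$ that contradict Lemma~\ref{lem:fp}.

\medskip\noindent{\bfseries Algorithm $\cM_\ell$. }On input $X\in\{0,1\}^{r\times k}$, build a database as follows, with all unused bits set to zero.
\begin{enumerate}
\item Independently for each $(j,h)$, sample $(\Lambda_{j,h},\kappa_{j,h})$ from $\Lock(1)$ if $h\le\ell_j$, and from $\Lock(0)$ otherwise.
\item Concatenate the locks, pad the result to a string $z$ of length $T$, and write $\Enc(z)$ in the storage rows.
\item In hint row $i$, set $y_i=\ell+X_i$. Set $\kappa_{i,j,h}=\kappa_{j,h}$ if $h\ne y_{ij}$, and set it to zero if $h=y_{ij}$.
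\end{enumerate}
Run $\cA$ on this database. Output $a\in\{0,1\}^k$, where $a_j=1$ exactly when the $j$-th answer of $\cA$ exceeds $1/2$.

\begin{lemma}\label{lem:hyp}
Every $\cM_\ell$ is $(1/\alpha,\delta_0)$-DP, and both numbered hypotheses of Lemma~\ref{lem:fp} hold.
\end{lemma}

\begin{proof}
Steps 1 and 2 do not use $X$. For each outcome of their coins, changing one row of $X$ changes one row of the database. Thus $\cM_\ell$ inherits the privacy guarantee of $\cA$.

Since $y_{ij}\in\{\ell_j,\ell_j+1\}$, every claim is true and comes with the correct key. By completeness, every $\omega_i$ equals $1$. The $j$-th coordinate of $f$ is therefore $0$ when $(\ell_j,p_j)=(0,0)$, and $1$ when $(\ell_j,p_j)=(K-1,1)$. Accuracy gives $\mu_j(0,0)\le1/3$ and $\mu_j(K-1,1)\ge2/3$, which is the first hypothesis.

For the second, fix $j$ and $1\le h\le K-1$, and compare the settings $(h-1,1)$ and $(h,0)$. In both, $y_{ij}=h$ for every $i$, so no hint row contains $\kappa_{j,h}$. The hint rows and all other locks have the same joint distribution in the two settings and are independent of $\Lambda_{j,h}$. This lock comes from $\Lock(0)$ in the first setting and from $\Lock(1)$ in the second.

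Consider the adversary $\cB$ that has query access to $\Lambda_{j,h}$ and samples the hint rows and the other locks itself. It runs $\cA$, answers queries to $\Enc(z)$ with the simulator of Lemma~\ref{lem:aon}, and outputs $a_j$. The simulator applies because $(1-\alpha)m\le(1-\alpha/2)^2m\le(1-\eta)TB$ by~\eqref{eq:fill}. Hence $\cB$ makes at most $\theta T$ queries in expectation. By Lemma~\ref{lem:hiding} and~\eqref{eq:size},
\[
|\mu_j(h-1,1)-\mu_j(h,0)|\le\frac{\theta T}{\gamma^2NS}+\frac1{\gamma S}\le\frac1{12K}+\frac1{\gamma S}\le\frac1{6K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Lemmas~\ref{lem:fp} and~\ref{lem:hyp} and the choice of $k$ and $\delta_0$ give
\[
\frac1{6\pi K}\le r\Big(\frac{e^{1/\alpha}}{\sqrt k}+\delta_0\Big)\le\frac1{20K}.
\]
This is a contradiction, since $6\pi<20$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:sens} and Theorems~\ref{thm:dp}--\ref{thm:lb}, by taking $C$ larger than $k$, $1/\delta_0$ and the constant in Theorem~\ref{thm:sub}.

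\section{Dependence on the Number of Records}\label{sec:limits}

We now ask how small the non-private cost can be, as a function of $n$, when Items~1 and~3 of Theorem~\ref{thm:main} hold. In Theorems~\ref{thm:symconv} and~\ref{thm:conv}, the parameters $k$, $\eps>0$ and $\alpha,\beta\in(0,1)$ are fixed, and constants may depend on them. We may assume that outputs lie in $[0,1]^k$. A coordinate-wise median of $O(1)$ runs reduces a failure probability of $1/3$ to any positive constant.

\subsection{Symmetric Functions}

\begin{theorem}\label{thm:sym}
Theorem~\ref{thm:main} holds for a symmetric function, with $Cn\log n$ in place of $C\log n$ in Item~2.
\end{theorem}

\begin{proof}
Split each row into an identifier of $\lceil\log n\rceil$ bits and a payload of $d'\ge(1-\alpha/2)d$ bits. Define $\bar D\in\{0,1\}^{n\times d'}$ as follows. Its $i$-th row is the payload with identifier $i$ if exactly one row of $D$ has that identifier, and is zero otherwise. Take the function $f$ of Theorem~\ref{thm:main} for $(\alpha/2,n,d')$. The function $D\mapsto f(\bar D)$ is symmetric.

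Changing one row of $D$ changes at most two rows of $\bar D$. This gives the sensitivity bound and, by group privacy, Item~1. After reading all identifiers, we can simulate a query to $\bar D$ with at most one query to $D$, which gives Item~2. Finally, an algorithm for the new function yields one for $f$, with the same guarantees, by attaching identifier $i$ to row $i$. A private algorithm therefore needs more than $(1-\alpha/2)nd'\ge(1-\alpha)m$ queries.
\end{proof}

A sample-and-aggregate argument~\cite{NRS07} shows that this is optimal up to the factor $\log n$.

\begin{theorem}\label{thm:symconv}
Suppose a symmetric $f\colon\{0,1\}^{n\times d}\to[0,1]^k$ has an $(\alpha,1/3)$-accurate algorithm with $q$ queries, where $q/n$ is below a sufficiently small constant. Then $f$ has an $(\eps,0)$-DP, $(2\alpha,\beta)$-accurate algorithm with $O(q)$ queries.
\end{theorem}

\begin{proof}
Let $s=\lceil k\ln(2k/\beta)/(\alpha\eps)\rceil$. Reduce the failure probability to $\beta/(2s)$, using $q'=O(q)$ queries, so that $sq'\le n$. Choose $s$ disjoint ordered lists of $q'$ distinct rows uniformly at random. Run the algorithm once for each list, answering queries to the $t$-th distinct row it touches from the $t$-th row of the list. Each run is distributed as a run on a uniformly permuted database. By symmetry and a union bound, all runs have error at most $\alpha$ except with probability $\beta/2$.

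Given the lists and the coins, a row affects at most one run, so the average of the outputs has $\ell_1$-sensitivity at most $k/s$. Release it with the Laplace mechanism. The added error exceeds $\alpha$ with probability at most $ke^{-\eps\alpha s/k}\le\beta/2$.
\end{proof}

\subsection{General Functions}

Without symmetry, the private query complexity is still bounded in terms of the non-private complexity and the row length alone.

\begin{theorem}\label{thm:conv}
Suppose $f\colon\{0,1\}^{n\times d}\to[0,1]^k$ has an $(\alpha,1/3)$-accurate algorithm $\cA$ with $q\ge1$ queries, and an $(\eps,\delta)$-DP, $(\alpha,\beta)$-accurate algorithm $\cM$. Then $f$ has an $(\eps,\delta)$-DP, $(4\alpha,2\beta)$-accurate algorithm with $(d2^q)^{O(q)}$ queries.
\end{theorem}

\begin{proof}
Let $\zeta=\alpha/10$. After multiplying $q$ by a constant, we may assume that $\|\E\cA(D)-f(D)\|_\infty\le\alpha+\zeta$ for all $D$. View $\cA$ as a random decision tree of depth at most $q$. Let $w_i$ be the probability that some node of the tree mentions row $i$, so that $\sum_iw_i\le2^q$.

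Let $\lambda=C_1d4^q$ for a large integer constant $C_1$. Choose $s$ uniformly from $\{1,\dots,\lceil3q/(\zeta\beta)\rceil\}$. Call row $i$ \emph{heavy} if $w_i>\lambda^{-s}$, \emph{light} if $w_i\le\lambda^{-s-1}$, and \emph{medium} otherwise. Write $x$ and $z$ for the heavy and light parts of a database. The part $x$ has at most $b=d2^q\lambda^s$ bits. We will read $x$, ignore the medium rows, and privately choose a substitute for $z$.

Associate with each run a vector in $[0,1]^{k+1}$. It is $(0,\dots,0,1)$ if the run reaches a query to a medium row, and otherwise it is the output followed by $0$. Its expectation $V(x,z)$ does not depend on the medium rows. Write $V=(V',V'')$, where $V''$ is the last coordinate. Every database $D$ with parts $x,z$ satisfies
\begin{equation}\label{eq:view}
\|f(D)-V'(x,z)\|_\infty\le\alpha+\zeta+V''(x,z).
\end{equation}
The sets of medium rows for different $s$ are disjoint, and a run meets at most $q$ of them. By Markov's inequality, the actual input has $V''(x,z)\le\zeta$ except with probability $\beta/3$ over $s$.

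Define the distance between light parts $z,z'$ as $\max_{x'}\|V(x',z)-V(x',z')\|_\infty$. Fix a maximal set $Z$ of light parts with pairwise distances greater than $\zeta$. Let $\hat V$ be the empirical version of $V$ for a sample of independent trees. By Hoeffding's inequality and a union bound over $x'$, there is $t_0=O(b)$ such that, for each fixed $z$, a sample of at least $t_0$ trees satisfies
\begin{equation}\label{eq:emp}
\max_{x'}\|\hat V(x',z)-V(x',z)\|_\infty\le\zeta/2
\end{equation}
except with probability $\beta/6$. Hence some sample of $t_0$ trees satisfies~\eqref{eq:emp} for at least half of $Z$. No two of these elements can agree on all of the at most $t_02^q$ light entries mentioned by those trees, since their distance would then be at most $\zeta$. Thus $\ln|Z|=O(b2^q)=O(\lambda^{s+1}/C_1)$, with a constant independent of $C_1$.

The private algorithm samples $t=\lambda^{2s+3}\ge t_0$ trees. If some light row is mentioned by more than $2\lambda^{-s-1}t$ of them, it outputs zero. By Chebyshev's inequality, this happens with probability at most $\sum_iw_i\lambda^{2s+2}/t\le2^q/\lambda\le\beta/6$. Otherwise it reads the heavy rows and all light entries mentioned by the trees. It selects $z'\in Z$ by the exponential mechanism with the loss
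\[
\max_{x'}\|\hat V(x',z)-V(x',z')\|_\infty,
\]
which has sensitivity at most $2\lambda^{-s-1}$. It outputs $\cM(D')$, where $D'$ has heavy part $x$, light part $z'$, and zero medium rows. The number of queries is at most $b+t2^q=(d2^q)^{O(q)}$.

For privacy, fix $s$ and the trees, which are independent of the data. Medium rows are never read. Light rows affect the output only through the private choice of $z'$. Heavy rows do not affect $z'$ and are protected by $\cM$.

For accuracy, maximality of $Z$ and~\eqref{eq:emp} give a candidate of loss at most $3\zeta/2$. Except with probability $\beta/3$, the selected loss is at most $3\zeta/2+O(1/C_1)\le5\zeta/2$. Then $z$ and $z'$ have distance at most $3\zeta$, so $V''(x,z')\le4\zeta$. Applying~\eqref{eq:view} to $D$ and $D'$ gives
\[
\|f(D)-f(D')\|_\infty\le(\alpha+2\zeta)+3\zeta+(\alpha+5\zeta)=3\alpha.
\]
The algorithm $\cM$ adds error at most $\alpha$ except with probability $\beta$. The failure probabilities sum to at most $2\beta$.
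\end{proof}

Consequently, if a function with $k=O(1)$ satisfies Items~1 and~3 of Theorem~\ref{thm:main}, then its non-private query complexity $q$ obeys $q(q+\log d)=\Omega(\log m)$. In particular, $q=\Omega(\sqrt{\log n})$ whenever $d\le2^{\sqrt{\log n}}$.

\end{document}
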